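\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of interior $L_p$ regularity for Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorems of R.~Dong, D.~Li and L.~Wang on interior $L_p$ regularity for non-stationary Stokes systems in divergence and non-divergence form. The coefficients are frozen, and the error is absorbed in a family of norms on $L_{p_0}+L_p$. These norms are finite for the given solution and increase to the $L_p$ norm, so one estimate yields both the regularity and the bound. There is no iteration on the exponent and no level set argument, and no Stokes system has to be solved. Uniform continuity of the coefficients in the spatial variables suffices.
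\end{abstract}

\section{Introduction}

This paper concerns the Stokes system in divergence form
\begin{equation}\label{div}
u_t-D_i\big(a^{ij}(x,t)D_ju\big)+\nabla\pi=\dv f,\qquad \dv u=g\qquad\text{in }\Omega_T
\end{equation}
and its non-divergence counterpart
\begin{equation}\label{nondiv}
u_t-a^{ij}(x,t)D_{ij}u+\nabla\pi=f,\qquad \dv u=g\qquad\text{in }\Omega_T.
\end{equation}
Here $\Omega_T=\Omega\times(-T,0]$, where $T>0$ and $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain. Repeated indices are summed, and equations are understood in the sense of distributions.

These systems do not smooth in time. Serrin \cite{Se} observed that $u=\sigma(t)\nabla h(x)$, $\pi=-\sigma'(t)h(x)$ solve the homogeneous system with $a^{ij}=\delta^{ij}$ for every harmonic $h$ and every $\sigma$. Nevertheless R.~Dong, Li and Wang \cite{DLW} proved that if $u$ and the data are in $L_p$, and the coefficients are H\"older continuous in $x$, then $Du$ in \eqref{div} and $D^2u$ in \eqref{nondiv} improve from $L_{p_0}$ to $L_{p,loc}$ whenever $1<p_0<p<\infty$. Our aim is to reach this conclusion in one step.

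The idea is as follows. Freezing the coefficients of \eqref{div} in $x$ leads formally to
\begin{equation}\label{formal}
\|Du\|_{Q_r}\le C\delta\|Du\|_{Q_{2r}}+C\big(r^{-1}\|u\|_{Q_{2r}}+\|f\|_{Q_{2r}}+\|g\|_{Q_{2r}}\big),
\end{equation}
where $\delta$ is the oscillation of the coefficients. In the $L_p$ norm the first term on the right cannot be absorbed, since it is not known to be finite. We prove \eqref{formal} instead for norms $\|\cdot\|_k$, $k>0$, which satisfy
\[
\|h\|_k\le k\|h\|_{L_{p_0}}\qquad\text{and}\qquad\sup_{k>0}\|h\|_k=\|h\|_{L_p},
\]
with $C$ independent of $k$. The first property permits the absorption, and the second then gives $Du\in L_{p,loc}$. The inequality \eqref{formal} comes from one scalar lemma, applied first to $\nabla\times u$ and then to $Du$. The only PDE results we quote are the classical whole-space $L_q$ estimates for $1-\Delta$ and for $\partial_t-a^{ij}(t)D_{ij}$.

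For constant coefficients, interior estimates without the pressure were obtained by Chen, Strain, Yau and Tsai \cite{CSYT} and by Hu, Li and Wang \cite{HLW}. For coefficients with small mean oscillation in $x$, H.~Dong and Phan \cite{DP} used sharp functions to prove a priori estimates, in which the higher integrability is assumed. We know of two proofs of the regularity itself. The one in \cite{DLW} passes through infinitely many exponents $p_j\uparrow p$. At each of them it estimates level sets of maximal functions, together with an auxiliary quantity tied to the H\"older exponent of the coefficients. H.~Dong and Kwon \cite{DK} later proved a more general theorem, for mixed norms and small mean oscillation. They first establish weighted solvability of variable-coefficient Stokes systems in the whole space. They use it to correct a mollification of $u$, apply \cite{DP} and pass to the limit; in divergence form they also bootstrap with an embedding theorem. None of these steps is needed below.

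The tools we use are known. Eliminating the pressure through $\nabla\times u$ goes back to \cite{Se}, and both \cite{DP} and \cite{DLW} freeze the coefficients in $x$ and recover $Du$ from $\nabla\times u$ and $\dv u$. Duality is applied to the vorticity in \cite{DP}, and to the regularity of scalar elliptic equations by Brezis \cite{Br}. The absorption argument is Simon's \cite{Si}. The norms $\|\cdot\|_k$ are the dual form of Peetre's $K$-functional for the pair $(L_p,L_{p_0})$; see \cite{BL}. Sums of Lebesgue spaces were used for Stokes systems in unbounded domains in \cite{FKS}, and estimates in a weaker, weighted norm serve a purpose related to ours in \cite{BDS}. Our contribution is the observation that freezing and absorbing in $\|\cdot\|_k$ makes the regularity theorem no harder than the a priori estimate.

\medskip
The hypotheses on the measurable matrix $A=(a^{ij})$, which need not be symmetric, are those of \cite{DLW}.

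\medskip
$(\mathbf H_1)$ Ellipticity: for some $\lambda\in(0,1]$, we have $a^{ij}\xi_i\xi_j\ge\lambda|\xi|^2$ and $|a^{ij}|\le\lambda^{-1}$ in $\Omega_T$ for all $\xi\in\mathbb R^n$.

\smallskip
$(\mathbf H_2)$ Regularity: for some $B>0$ and $\gamma\in(0,1)$, we have $|A(x,t)-A(y,t)|\le B|x-y|^\gamma$ for all $(x,t),(y,t)\in\Omega_T$.

\medskip
The following are Theorems 1.1 and 1.2 of \cite{DLW}. In both of them $1<p_0<p<\infty$, the hypotheses $(H_1)$ and $(H_2)$ are in force, and $\tilde\Omega_T=\tilde\Omega\times(a,b]$ is any cylinder with $\tilde\Omega\subset\subset\Omega$ and $-T<a<b\le0$.

\begin{theorem}\label{T1}
Let $u\in W^{1,\frac12}_{p_0}(\Omega_T)\cap L_p(\Omega_T)$ and $\pi\in L_1(\Omega_T)$ be a weak solution of \eqref{div} with $f,g\in L_p(\Omega_T)$. Then $Du\in L_p(\tilde\Omega_T)$ and
\[
\|Du\|_{L_p(\tilde\Omega_T)}\le C\big(\|u\|_{L_p(\Omega_T)}+\|f\|_{L_p(\Omega_T)}+\|g\|_{L_p(\Omega_T)}\big)
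\]
with $C=C(n,\lambda,p_0,p,B,\gamma,\tilde\Omega_T,\Omega_T)$.
\end{theorem}

\begin{theorem}\label{T2}
Let $u\in W^{2,1}_{p_0}(\Omega_T)\cap L_p(\Omega_T)$ and $\pi$, with $\nabla\pi\in L_1(\Omega_T)$, solve \eqref{nondiv} with $f,Dg\in L_p(\Omega_T)$. Then $D^2u\in L_p(\tilde\Omega_T)$ and
\[
\|D^2u\|_{L_p(\tilde\Omega_T)}\le C\big(\|u\|_{L_p(\Omega_T)}+\|f\|_{L_p(\Omega_T)}+\|Dg\|_{L_p(\Omega_T)}\big)
\]
with $C=C(n,\lambda,p_0,p,B,\gamma,\tilde\Omega_T,\Omega_T)$.
\end{theorem}

\begin{remark}
(i) The proof needs only the condition $(H_2')$ of Section 3 in place of $(H_2)$. Thus any modulus of continuity in $x$, uniform in $t$, is allowed. We do not recover the small mean oscillation and mixed-norm results of \cite{DK}.

(ii) From $u\in W^{1,\frac12}_{p_0}$ we use only $Du\in L_{p_0}$, and from $u\in W^{2,1}_{p_0}$ only $Du,D^2u\in L_{p_0}$. The pressure may be any distribution.
\end{remark}

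Section 2 contains the norms, the absorption lemma and the scalar estimate. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T2} in Section 4.

\medskip
\noindent\textbf{Notations:}

$Q_r(z):=B_r(x_0)\times(t_0-r^2,t_0]$ for $z=(x_0,t_0)$; \ $Q_r:=Q_r(0)$; \ $q':=q/(q-1)$.

$D$, $D^2$, $D^\alpha$, $\Delta$ and $\dv$ act in $x$ only; \ $e_1,\dots,e_n$ is the standard basis of $\mathbb R^n$.

$\nabla\times u:=(D_ju_i-D_iu_j)_{n\times n}$; \ $|\cdot|$ is the Euclidean norm of a vector or tensor.

Integrals over subsets of $\mathbb R^{n+1}$ are taken with respect to $dx\,dt$.

The exponents $1<p_0<p<\infty$ are fixed. \emph{No constant $C$ depends on $k$.}

\section{Preliminary}

We begin with the norms in which the estimates are made.

\begin{definition}
For $k>0$ let $\Psi_k$ be the set of measurable functions $\psi$ on $\mathbb R^{n+1}$ with $\|\psi\|_{L_{p'}}\le1$ and $\|\psi\|_{L_{p_0'}}\le k$. For a measurable function $h$ on a bounded measurable set $E\subset\mathbb R^{n+1}$, put
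\[
\|h\|_{k,E}:=\sup_{\psi\in\Psi_k}\int_E|h|\,|\psi|.
\]
\end{definition}

Clearly $\|h\|_{k,E}$ is homogeneous in $h$, satisfies the triangle inequality and increases with $|h|$. Also $\|h\|_{k,E}\le\sum_l\|h\|_{k,E_l}$ if $E\subset\bigcup_lE_l$.

\begin{lemma}\label{norm}
(i) $\|h\|_{k,E}\le k\|h\|_{L_{p_0}(E)}$.

(ii) $\sup_{k>0}\|h\|_{k,E}=\|h\|_{L_p(E)}$, whether or not the right side is finite.

(iii) Let $z=(x_0,t_0)$, $h_r(x,t):=h(x_0+rx,t_0+r^2t)$ and $\tilde k:=k\,r^{(n+2)(1/p_0-1/p)}$. Then
\[
\|h_r\|_{\tilde k,Q_\rho}=r^{-(n+2)/p}\,\|h\|_{k,Q_{\rho r}(z)}.
\]
\end{lemma}

\begin{proof}
H\"older's inequality gives (i), and ``$\le$'' in (ii). Conversely, $\|h\|_{L_p(E)}$ is the supremum of $\int_E|h||\psi|$ over the bounded $\psi$ that vanish outside $E$ and satisfy $\|\psi\|_{L_{p'}}\le1$. Each such $\psi$ lies in $\Psi_k$ for large $k$. For (iii), change variables and note that $\psi\mapsto r^{(n+2)/p'}\psi_r$ maps $\Psi_k$ onto $\Psi_{\tilde k}$.
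\end{proof}

By (iii), an estimate that holds for all $k$ with one constant can be rescaled just like an $L_p$ estimate.

The passage from $L_{p_0}$ to $L_p$ takes place in the next lemma, which is Simon's argument \cite{Si} carried out in these norms. Given $r_0\in(0,1]$, we call $Q_r(z)$ \emph{admissible} if $r\le r_0$ and $Q_{2r}(z)\subset\Omega_T$.

\begin{lemma}\label{absorb}
There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let $m\in\{1,2\}$, $M\ge0$ and $h\in L_{p_0}(\Omega_T)$. Suppose that
\[
\|h\|_{k,Q_r(z)}\le\varepsilon_0\|h\|_{k,Q_{2r}(z)}+r^{-m}M
\]
for all $k>0$ and all admissible $Q_r(z)$. Then $\|h\|_{L_p(Q_r(z))}\le C(n)\,r^{-m}M$ for all admissible $Q_r(z)$.
\end{lemma}

\begin{proof}
Let $S_k$ be the supremum of $r^m\|h\|_{k,Q_r(z)}$ over all admissible cylinders. By Lemma \ref{norm} (i), $S_k\le k\|h\|_{L_{p_0}(\Omega_T)}<\infty$.

Cover an admissible $Q_r(z)$ by $N=N(n)$ cylinders $Q_{r/4}(z_l)$ with $z_l\in Q_r(z)$. Since $Q_r(z_l)\subset Q_{2r}(z)$, both $Q_{r/4}(z_l)$ and $Q_{r/2}(z_l)$ are admissible. Hence
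\[
r^m\|h\|_{k,Q_r(z)}\le\sum_{l=1}^N\big(\varepsilon_0r^m\|h\|_{k,Q_{r/2}(z_l)}+4^mM\big)\le4N\varepsilon_0S_k+16NM.
\]
With $\varepsilon_0=1/(8N)$ we get $S_k\le\frac12S_k+16NM$. Thus $S_k\le32NM$ for every $k$, and Lemma \ref{norm} (ii) finishes the proof.
\end{proof}

We turn to scalar equations. From now on
\[
P:=\partial_t-\bar a^{ij}(t)D_{ij},\qquad P^*:=-\partial_t-\bar a^{ij}(t)D_{ij},
\]
where $(\bar a^{ij})$ is a measurable function of $t$ alone that satisfies $(H_1)$ on the time interval in question. For locally integrable $w$, the term $\bar a^{ij}D_{ij}w$ means the distribution $D_{ij}(\bar a^{ij}w)$. The following classical estimates are quoted without proof.

\begin{lemma}\label{classical}
Let $\Sigma=\mathbb R^n\times(-4,0)$, $1<q<\infty$ and $\chi\in L_q(\Sigma)$.

(i) There is a unique $\varphi\in W^{2,1}_q(\Sigma)$ with $P^*\varphi=\chi$ and $\varphi(\cdot,0)=0$.

(ii) There is a unique $\varphi$ with $\varphi,D\varphi,D^2\varphi\in L_q(\Sigma)$ and $(1-\Delta)\varphi=\chi$.

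\noindent In both cases
\[
\big\|\,|\varphi|+|D\varphi|+|D^2\varphi|\,\big\|_{L_q(\Sigma)}\le C(n,\lambda,q)\,\|\chi\|_{L_q(\Sigma)},
\]
and if $\chi\in L_q(\Sigma)$ for two values of $q$, then the two solutions coincide.
\end{lemma}

Part (i) is the case of $x$-independent coefficients in \cite[Theorem 2.1]{Kr}; this case is much older, see \cite{SV}. Part (ii) is the Calder\'on--Zygmund estimate \cite[Chapter V, \S3]{St}, applied for each $t$. The solutions do not depend on $q$ because they are given by explicit formulas. In (ii), $\varphi(\cdot,t)$ is the convolution of $\chi(\cdot,t)$ with the Bessel kernel. In (i), $\varphi(\cdot,t)=\int_t^0\Gamma_{t,s}*\chi(\cdot,s)\,ds$, where $\Gamma_{t,s}$ is the Gaussian with Fourier transform $\exp(-\int_t^s\bar a^{ij}(\tau)\xi_i\xi_j\,d\tau)$.

\begin{definition}
Let $G\ge0$ be an integrable function on a cylinder and let $U$ be a distribution there. We write $U\prec G$ if each component of $U$ has the form $\sum_{|\alpha|\le2}D^\alpha G_\alpha$ with measurable functions $|G_\alpha|\le G$.
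\end{definition}

\begin{lemma}\label{scalar}
Let $L=P$ or $L=1-\Delta$, and let $1\le r<R\le2$. Suppose that $v,Dv,G\in L_{p_0}(Q_R)$, where $v$ is a vector field, and that $w=\dv v$ satisfies $Lw\prec G$ in $Q_R$. Then for all $k>0$,
\[
\|w\|_{k,Q_r}\le C\big(\|v\|_{k,Q_R}+\|G\|_{k,Q_R}\big)
\]
with $C=C(n,\lambda,p_0,p,r,R)$.
\end{lemma}

\begin{proof}
Let $L^*$ be $P^*$ or $1-\Delta$, respectively. Given $\psi\in\Psi_k$, let $\varphi$ be the solution of
\[
L^*\varphi=|\psi|\,(\sgn w)\,\mathbf 1_{Q_r}
\]
from Lemma \ref{classical}. Put $\Phi=|\varphi|+|D\varphi|+|D^2\varphi|$ in $\Sigma$ and $\Phi=0$ elsewhere. That lemma, with $q=p'$ and with $q=p_0'$, shows that
\begin{equation}\label{Phi}
\Phi/C\in\Psi_k\qquad\text{for some }C=C(n,\lambda,p_0,p).
\end{equation}

Fix $\zeta\in C_0^\infty(B_R\times(-R^2,R^2))$ with $\zeta=1$ on $Q_r$. Then $L^*(\zeta\varphi)=\zeta L^*\varphi+\eta$, where
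\[
\eta=(P^*\zeta)\varphi-(\bar a^{ij}+\bar a^{ji})D_i\zeta\,D_j\varphi\qquad\text{or}\qquad\eta=-(\Delta\zeta)\varphi-2D\zeta\cdot D\varphi,
\]
respectively. As $\bar a^{ij}$ does not depend on $x$, we have $|D\eta|\le C\Phi$ in both cases.

We may test the equation $Lw=\sum_{|\alpha|\le2}D^\alpha G_\alpha$ with $\zeta\varphi$. Indeed, extend $\zeta\varphi$ by zero to $t>0$, replace $t$ by $t+\varepsilon$, and mollify. This gives smooth functions with compact support in the interior of $Q_R$. They converge to $\zeta\varphi$ in $L_{p_0'}$ together with their spatial derivatives up to order two. If $L=P$, the time derivatives converge as well, because $\varphi(\cdot,0)=0$.

Using the equation, and integrating $w\eta=(\dv v)\eta$ by parts in $x$, we obtain
\begin{align*}
\int_{Q_r}|w||\psi|&=\int_{Q_R}w\,L^*(\zeta\varphi)-\int_{Q_R}w\,\eta\\
&=\sum_{|\alpha|\le2}(-1)^{|\alpha|}\int_{Q_R}G_\alpha D^\alpha(\zeta\varphi)+\int_{Q_R}v\cdot D\eta
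\ \le\ C\int_{Q_R}(G+|v|)\,\Phi .
\end{align*}
By \eqref{Phi}, the right side is at most $C(\|G\|_{k,Q_R}+\|v\|_{k,Q_R})$. Now take the supremum over $\psi\in\Psi_k$.
\end{proof}

\section{Regularity for Stokes systems in divergence form}

In this section and the next we replace $(H_2)$ by a weaker condition, in which $\delta>0$ is still to be chosen.

\medskip
$(\mathbf H_2')$ There is $r_0\in(0,1]$ such that $|A(x,t)-A(y,t)|\le\delta$ whenever $(x,t),(y,t)\in\Omega_T$ and $|x-y|\le4r_0$.

\medskip
\noindent Admissible cylinders refer to this $r_0$. For every $\delta>0$, $(H_2)$ implies $(H_2')$ with $r_0=\min\{1,\frac14(\delta/B)^{1/\gamma}\}$. Moreover $\tilde\Omega_T$ is covered by finitely many cylinders $Q_r(z)$ with $z\in\tilde\Omega_T$ and
\[
r=\min\Big\{r_0,\ \tfrac12\operatorname{dist}(\tilde\Omega,\partial\Omega),\ \tfrac12\sqrt{T+a}\Big\}.
\]
These are admissible, and their number depends only on $r$ and $\tilde\Omega_T$. So Theorem \ref{T1} is a consequence of the following.

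\begin{theorem}\label{T3}
There are positive constants $\delta$ and $C$, depending only on $n,\lambda,p_0,p$, such that the following holds under $(H_1)$ and $(H_2')$. If $(u,\pi)$ solves \eqref{div} with $u,f,g\in L_p(\Omega_T)$ and $Du\in L_{p_0}(\Omega_T)$, then for every admissible $Q_r(z)$,
\[
\|Du\|_{L_p(Q_r(z))}\le Cr^{-1}\big(\|u\|_{L_p(\Omega_T)}+\|f\|_{L_p(\Omega_T)}+\|g\|_{L_p(\Omega_T)}\big).
\]
\end{theorem}

The main step is the next proposition, which will also serve in Section 4.

\begin{proposition}\label{key}
Let $1\le r<R\le2$ and $u,Du,G\in L_{p_0}(Q_R)$. Suppose that
\begin{equation}\label{curl}
P(\nabla\times u)\prec G\qquad\text{and}\qquad D^2\dv u\prec G\qquad\text{in }Q_R.
\end{equation}
Then for all $k>0$,
\[
\|Du\|_{k,Q_r}\le C\big(\|u\|_{k,Q_R}+\|G\|_{k,Q_R}\big)
\]
with $C=C(n,\lambda,p_0,p,r,R)$.
\end{proposition}

\begin{proof}
Let $\omega=\nabla\times u$ and $\rho=(r+R)/2$. Since $\omega_{ij}=\dv(u_ie_j-u_je_i)$, Lemma \ref{scalar} with $L=P$ gives
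\[
\|\omega\|_{k,Q_\rho}\le C\big(\|u\|_{k,Q_R}+\|G\|_{k,Q_R}\big).
\]
Next, $D_lu_i=\dv(u_ie_l)$, and the identity $\Delta u_i=D_j\omega_{ij}+D_i\dv u$ yields
\[
(1-\Delta)D_lu_i=D_lu_i-D_{lj}\omega_{ij}-D_{li}\dv u\ \prec\ |u|+|\omega|+G.
\]
So Lemma \ref{scalar} with $L=1-\Delta$ gives
\[
\|Du\|_{k,Q_r}\le C\big(\|u\|_{k,Q_\rho}+\|\omega\|_{k,Q_\rho}+\|G\|_{k,Q_\rho}\big).
\]
Combining the two estimates proves the proposition.
\end{proof}

\begin{corollary}\label{frozen1}
Let $r>0$ and $u,Du,F\in L_{p_0}(Q_{2r}(z))$. Suppose that $Pu+\nabla\pi=\dv F$ and $\dv u=g$ in $Q_{2r}(z)$. Then for all $k>0$,
\[
\|Du\|_{k,Q_r(z)}\le C_1\big(r^{-1}\|u\|_{k,Q_{2r}(z)}+\|F\|_{k,Q_{2r}(z)}+\|g\|_{k,Q_{2r}(z)}\big)
\]
with $C_1=C_1(n,\lambda,p_0,p)$.
\end{corollary}

\begin{proof}
The rescaled quadruple $(u_r,r\pi_r,rF_r,rg_r)$ solves a system of the same kind in $Q_2$, with the same $\lambda$. By Lemma \ref{norm} (iii) we may therefore assume $r=1$ and $z=0$. Since $\nabla\times\nabla\pi=0$,
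\[
P(\nabla\times u)=\nabla\times\dv F\qquad\text{and}\qquad D^2\dv u=D^2g.
\]
Thus \eqref{curl} holds in $Q_2$ with $G=2|F|+|g|$, and Proposition \ref{key} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $M=\|u\|_{L_p(\Omega_T)}+\|f\|_{L_p(\Omega_T)}+\|g\|_{L_p(\Omega_T)}$, and let $Q_r(z)$ be admissible, $z=(x_0,t_0)$. Take for $\bar A(t)=(\bar a^{ij}(t))$ the mean of $A(\cdot,t)$ over $B_{2r}(x_0)$. It satisfies $(H_1)$, and $|A-\bar A|\le\delta$ in $Q_{2r}(z)$. In this cylinder the first equation of \eqref{div} reads
\[
Pu+\nabla\pi=\dv f+D_i\big((a^{ij}-\bar a^{ij})D_ju\big)=\dv F,\qquad\text{where }|F|\le|f|+\delta|Du|.
\]
By Corollary \ref{frozen1}, Lemma \ref{norm} (ii) and $r\le1$, we have for all $k>0$
\[
\|Du\|_{k,Q_r(z)}\le C_1\delta\|Du\|_{k,Q_{2r}(z)}+C_1r^{-1}M.
\]
Choose $\delta=\varepsilon_0/C_1$ and apply Lemma \ref{absorb} with $h=Du$ and $m=1$.
\end{proof}

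\section{Regularity for Stokes systems in non-divergence form}

By the covering at the beginning of Section 3, Theorem \ref{T2} is a consequence of the following.

\begin{theorem}\label{T4}
There are positive constants $\delta$ and $C$, depending only on $n,\lambda,p_0,p$, such that the following holds under $(H_1)$ and $(H_2')$. If $(u,\pi)$ solves \eqref{nondiv} with $u,f,Dg\in L_p(\Omega_T)$ and $Du,D^2u\in L_{p_0}(\Omega_T)$, then for every admissible $Q_r(z)$,
\[
\|D^2u\|_{L_p(Q_r(z))}\le Cr^{-2}\big(\|u\|_{L_p(\Omega_T)}+\|f\|_{L_p(\Omega_T)}+\|Dg\|_{L_p(\Omega_T)}\big).
\]
\end{theorem}

This time Proposition \ref{key} is used twice.

\begin{corollary}\label{frozen2}
Let $r>0$ and $u,Du,D^2u,F\in L_{p_0}(Q_{2r}(z))$. Suppose that $Pu+\nabla\pi=F$ and $\dv u=g$ in $Q_{2r}(z)$. Then for all $k>0$,
\[
\|D^2u\|_{k,Q_r(z)}\le C_2\big(r^{-2}\|u\|_{k,Q_{2r}(z)}+\|F\|_{k,Q_{2r}(z)}+\|Dg\|_{k,Q_{2r}(z)}\big)
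\]
with $C_2=C_2(n,\lambda,p_0,p)$.
\end{corollary}

\begin{proof}
Passing to $(u_r,r\pi_r,r^2F_r,rg_r)$, we may again assume $r=1$ and $z=0$. We have
\[
P(\nabla\times u)=\nabla\times F\qquad\text{and}\qquad D^2\dv u=D(Dg).
\]
Only one derivative falls on $F$ and on $Dg$, so there is room for another. That is, \eqref{curl} holds in $Q_2$ with $G=2|F|+|Dg|$ both for $u$ and for each $D_lu$. Applying Proposition \ref{key} first to $D_lu$ and then to $u$, we get
\[
\|D^2u\|_{k,Q_1}\le C\big(\|Du\|_{k,Q_{3/2}}+\|G\|_{k,Q_{3/2}}\big)\le C\big(\|u\|_{k,Q_2}+\|G\|_{k,Q_2}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $M=\|u\|_{L_p(\Omega_T)}+\|f\|_{L_p(\Omega_T)}+\|Dg\|_{L_p(\Omega_T)}$. For an admissible $Q_r(z)$ define $\bar A$ as in the proof of Theorem \ref{T3}. In $Q_{2r}(z)$,
\[
Pu+\nabla\pi=f+(a^{ij}-\bar a^{ij})D_{ij}u=:F,\qquad\text{where }|F|\le|f|+\delta|D^2u|.
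\]
By Corollary \ref{frozen2}, Lemma \ref{norm} (ii) and $r\le1$, we have for all $k>0$
\[
\|D^2u\|_{k,Q_r(z)}\le C_2\delta\|D^2u\|_{k,Q_{2r}(z)}+C_2r^{-2}M.
\]
Choose $\delta=\varepsilon_0/C_2$ and apply Lemma \ref{absorb} with $h=D^2u$ and $m=2$.
\end{proof}

\end{document}
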